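\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\sd}{\delta_{\rm sd}}
\newcommand{\gv}{\delta_{\rm GV}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\dx}{{\rm d}x}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\res}{{\rm res}}

\begin{document}

\title[Self-dual codes over almost all finite fields]{Self-Dual Codes better than the Gilbert--Varshamov bound over almost all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over all but finitely many finite fields $\Fq$ there are self-dual codes better than the asymptotic Gilbert--Varshamov bound, and that they exist in every sufficiently large length in which a self-dual code exists at all. This holds for every nonprime $q\geq 64$, including $q=125$, and for every prime $q\geq 10^{4000}$. For $q=p^r$ with $p$ odd and $r>1$ odd we also improve the lower bound of Bassa and Stichtenoth on the relative minimum distance.
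\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^r$ be a power of a prime $p$. A code of length $n$ over $\Fq$ is a linear subspace $C\subseteq\Fq^n$, and its minimum distance is the least number of nonzero coordinates of a nonzero word of $C$. The dual code $C^\perp$ is taken with respect to the form $\sum_i x_iy_i$. The code $C$ is self-orthogonal if $C\subseteq C^\perp$ and self-dual if $C=C^\perp$. Self-dual codes have rate $1/2$. They exist exactly for the lengths $n$ with
\begin{itemize}
\item[($\star$)] $2\mid n$, and $4\mid n$ if $q\equiv 3\pmod 4$.
\end{itemize}
We call these lengths admissible. For admissible $n$ let $d_q(n)$ be the largest minimum distance of a self-dual code of length $n$ over $\Fq$, and put
$$\sd(q):=\liminf_{n\to\infty,\ n\text{ admissible}}\frac{d_q(n)}{n}.$$

The Gilbert--Varshamov bound at rate $1/2$ is the number $\gv(q)\in(0,1/2)$ at which the entropy function
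$$H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$$
takes the value $1/2$. For large $q$ one has $\gv(q)=1/2-(1+o(1))/\log_2q$. By a classical counting argument, self-dual codes attain this bound (\cite{MWST,PP}).

Over nonprime fields one can do better. Stichtenoth \cite{trans} (for even $r$) and Bassa and Stichtenoth \cite{BS} (for odd $r>1$) constructed a sequence of self-dual codes with lengths $n_i\to\infty$ and minimum distances $d_i$ such that
\begin{equation}\label{eq:BS}
\liminf_{i\to\infty}\frac{d_i}{n_i}\geq\frac12-\beta_q,\qquad
\beta_q:=\frac12\Bigl(\frac1{p^{\lfloor r/2\rfloor}-1}+\frac1{p^{\lceil r/2\rceil}-1}\Bigr).
\end{equation}
This exceeds $\gv(q)$ for all nonprime $q\geq64$ other than $q=125$. It says nothing about prime fields. Moreover the lengths $n_i$ come from the degrees of a tower and are very sparse, so \eqref{eq:BS} is not a bound for $\sd(q)$.

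Our aim is to remove the exception $q=125$, to include prime fields, and to cover all large admissible lengths. For $r>1$ we will prove that $\sd(q)\geq 1/2-\gamma_q$, where
\begin{equation}\label{eq:gamma}
\gamma_q:=
\begin{cases}
\beta_q&\text{if $r$ is even or $p=2$,}\\[1ex]
\dfrac{2\cdot3^m+1}{q-1}&\text{if $r=2m+1$ and $p=3$,}\\[2ex]
\dfrac{p^{m+1}+3+p^{-m}+p^{-r}}{2(q-1)}&\text{if $r=2m+1$ and $p\geq5$.}
\end{cases}
\end{equation}
In the last two cases $\gamma_q<\beta_q$. For example $\sd(125)>0.386$, whereas $\gv(125)=0.3647\ldots$ and \eqref{eq:BS} gives $0.3541\ldots$. For prime fields we will prove
\begin{equation}\label{eq:prime}
\sd(p)\geq\frac12-\frac{{\rm e}/4+o(1)}{\log_2p}\qquad(p\to\infty),
\end{equation}
where ${\rm e}/4=0.679\ldots$.

As in \cite{BS}, we construct self-orthogonal algebraic geometry codes and embed them into self-dual codes. Over nonprime fields we use function fields defined by a matrix equation $X^{(q)}=XM$. They are modelled on the towers of \cite{BBGS1,BBGS2}, which are related to Drinfeld modules, and on the varieties of Deligne and Lusztig \cite{DL}. Over prime fields we use class field towers, following Serre \cite{Serre}. We cut their Galois groups by powers of inertia generators and by Frobenius elements deep in the Zassenhaus filtration, a technique taken from Hajir, Maire and Ramakrishna \cite{HMR}.

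In the prime case it is not enough to have many rational places. Self-duality requires a differential whose residues are squares at all evaluation places and whose order is even nearly everywhere else. Neither property is automatic. The ramification indices in our towers do not tend to infinity, as is assumed in \cite[Theorem 4.1]{BS}, and rounding the odd orders would double the constant in \eqref{eq:prime} and lose the result. Lemmas \ref{lem:signs} and \ref{lem:even} provide both properties at a negligible cost. Altogether we obtain the following result.

\begin{theorem}\label{thm:main}
Let $q\geq64$ be a prime power which is not a prime, or let $q\geq10^{4000}$ be a prime. Then $\sd(q)>\gv(q)$. Thus, for all but finitely many $q$, there are self-dual codes over $\Fq$ of every sufficiently large admissible length which are better than the Gilbert--Varshamov bound.
\end{theorem}

We do not settle the finitely many remaining fields; see Remark \ref{rem:open}.

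\section{Self-dual algebraic geometry codes}\label{sec2}

Our reference for algebraic function fields is \cite{Sti}. For a function field $F$ with full constant field $\Fq$ we write

\medskip
\begin{tabular}{ll}
$g(F)$ & for the genus of $F$,\\
$L(G)$ & for the Riemann--Roch space of a divisor $G$,\\
$(\omega)$ & for the divisor of a differential $\omega\neq0$,\\
$v_P(\omega)$, $\res_P(\omega)$ & for the order and the residue of $\omega$ at a place $P$.
\end{tabular}
\medskip

\noindent If $Q|P$ are places in a finite separable extension, then $e(Q|P)$ is the ramification index and $d(Q|P)$ the different exponent. A differential is identified with its cotrace, so that $v_Q(\omega)=e(Q|P)v_P(\omega)+d(Q|P)$. Throughout, $K=\Fq(x)$ is the rational function field. We identify $b\in\Fq$ with the zero of $x-b$ and denote the pole of $x$ by $\infty$.

We need the following embedding theorem.

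\begin{theorem}[{\cite[Theorem 2.1]{BS}}]\label{thm:embed}
Every self-orthogonal code of admissible length over $\Fq$ is contained in a self-dual code of the same length.
\end{theorem}

Let $D=P_1+\dots+P_N$ be a sum of distinct rational places of $F$. We say that a differential $\omega$ is \emph{adapted} to $D$ if $v_{P_i}(\omega)=-1$ and $\res_{P_i}(\omega)$ is a square in $\Fq^\times$ for all $i$. In this case $Z(\omega)$ denotes the sum of the places $P\notin\{P_1,\dots,P_N\}$ for which $v_P(\omega)$ is odd. The use of such differentials goes back to \cite{Sch,self}. The next theorem is a variant of the construction in \cite[Section 3]{BS} in which the length can be prescribed.

\begin{theorem}\label{thm:length}
If $\omega$ is adapted to $D$, then for every admissible $n\leq N$ we have
$$d_q(n)\geq n-\frac{N+2g(F)-2+\deg Z(\omega)}{2}.$$
\end{theorem}

\begin{proof}
Put $Z=Z(\omega)$. There is a divisor $G$ with $D+(\omega)=2G+Z$, and the supports of $G$ and $Z$ are disjoint from that of $D$. Choose $a_i\in\Fq^\times$ with $a_i^2=\res_{P_i}(\omega)$ and let
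$$C=\{(a_if(P_i))_{1\leq i\leq N}\mid f\in L(G)\}.$$
By \cite[Theorem 2.2.8]{Sti}, the dual of $\{(f(P_i))_i\mid f\in L(G)\}$ consists of the words $(\res_{P_i}(f\omega))_i$ with $f\in L(D+(\omega)-G)=L(G+Z)$. Hence
$$C^\perp=\{(a_if(P_i))_{1\leq i\leq N}\mid f\in L(G+Z)\}\supseteq C.$$
The shortened code $C_0=\{c\in\Fq^n\mid(c,0,\dots,0)\in C\}$ is self-orthogonal, and $C_0^\perp$ is the projection of $C^\perp$ to the first $n$ coordinates. A nonzero word of $C_0^\perp$ therefore has at most
$$\deg(G+Z)=(N+2g(F)-2+\deg Z)/2$$
zero coordinates. By Theorem \ref{thm:embed} there is a self-dual code containing $C_0$, and it lies in $C_0^\perp$.
\end{proof}

To reach all lengths we need families of function fields whose degrees are close together. Families of this kind were studied for a related purpose in \cite{EHK}.

\begin{corollary}\label{cor:crit}
Let $\varnothing\neq B\subseteq\Fq$, $\lambda>0$ and $\theta>1$. Let $\mathcal F$ be a family of finite separable extensions of $K$ with the following properties:
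\begin{enumerate}
\item Every $b\in B$ splits completely in every $F\in\mathcal F$.
\item Every $F\in\mathcal F$ has a differential $\omega$, adapted to the sum of the places above $B$, such that
$$2g(F)-2+\deg Z(\omega)\leq\lambda\,[F:K].$$
\item For every sufficiently large real number $a$ there is an $F\in\mathcal F$ with $a\leq[F:K]\leq\theta a$.
\end{enumerate}
Then
$$\sd(q)\geq1-\frac\theta2\Bigl(1+\frac\lambda{|B|}\Bigr).$$
\end{corollary}

\begin{proof}
By (1), each $F\in\mathcal F$ has full constant field $\Fq$. Given a large admissible $n$, choose $F$ such that $N=|B|\cdot[F:K]$ satisfies $n\leq N\leq\theta n$. Theorem \ref{thm:length} gives $d_q(n)\geq n-N(1+\lambda/|B|)/2$.
\end{proof}

\section{Towers over nonprime fields}\label{sec3}

In this section $q=p^r$ with $r>1$. Let $A_0,A_1,A_2,\dots$ be $h\times h$ matrices over $\Fp$ with $A_{i+r}=A_i$. We assume that $A_i^2=0$ if $p=2$, and that $A_i^3=0$ if $p$ is odd. Let $T$ be a variable and put
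$$u_i(z)=\exp(TzA_i)=1+TzA_i+\tfrac12T^2z^2A_i^2,$$
where the last term is omitted if $p=2$. Then $u_i(z+z')=u_i(z)u_i(z')$. Define
$$W_k(x)=u_0(x)\,u_1(x^p)\cdots u_{k-1}(x^{p^{k-1}}),\qquad M(x)=W_r(x).$$
These matrices lie in $\GL_h(\Fp[T][x])$, and
\begin{equation}\label{eq:period}
W_{k+r}(x)=M(x)\,W_k(x^q).
\end{equation}
The degree of a matrix is the largest degree in $x$ of its entries. We consider two conditions, the first of which involves a real number $\eta>0$.
\begin{itemize}
\item[(A)] $\deg(W_kA_kW_k^{-1})\leq\eta\,p^k$ for all $k\geq0$.
\item[(B)] For all but finitely many $\zeta\in\Fbar$ there is a $t\in\Fbar$ such that $\zeta$ is an eigenvalue of the matrix obtained from $M(1)$ by setting $T=t$.
\end{itemize}

Let $\nn\in\Fq[T]$ be nonconstant and let $R=\Fq[T]/(\nn)$. For an $\Fq$-algebra $\mathcal A$ we denote by $X\mapsto X^{(q)}$ the endomorphism of $\mathcal A\otimes_{\Fq}R$ which is the $q$-th power on $\mathcal A$ and the identity on $R$. We apply it to matrices entrywise. Lang's theorem \cite{Lang} says that for a connected algebraic group $\mathbf G$ over $\Fq$ the map $X\mapsto X^{-1}X^{(q)}$ is a finite \'etale covering of $\mathbf G$ whose fibres are the cosets $\mathbf G(\Fq)X$. We use it for the group $\mathbf G(\mathcal A)=\GL_h(\mathcal A\otimes R)$, which is open in an affine space, and pull the covering back to the affine line by $M$. Thus the equation
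\begin{equation}\label{eq:lang}
X^{(q)}=X\,M(x)
\end{equation}
has a solution $X\in\GL_h(K^{\rm sep}\otimes R)$, unique up to left multiplication by $\GL_h(R)$. The coordinates of its entries generate a finite Galois extension $K_\nn/K$ which is unramified outside $\infty$. The map $\sigma\mapsto X\sigma(X)^{-1}$ embeds $\Gal(K_\nn/K)$ into $\GL_h(R)$, and $K_\nn\subseteq K_{\nn'}$ if $\nn\mid\nn'$.

Let $\mathcal F$ be the family of all intermediate fields of all extensions $K_\nn/K$.

\begin{lemma}\label{lem:dense}
The place $0$ splits completely in every $F\in\mathcal F$. If {\rm (B)} holds, then $\mathcal F$ has property {\rm (3)} of Corollary {\rm \ref{cor:crit}} for every $\theta>1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the Frobenius automorphism of a place of $K_\nn$ above $b\in\Fq$, and write $\sigma(X)=gX$ with $g\in\GL_h(R)$. Reducing modulo this place gives $g\bar X=\bar X^{(q)}=\bar XM(b)$. Hence the order of $\sigma$ is the order of $M(b)$ in $\GL_h(R)$. The first assertion follows from $M(0)=1$.

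Take $\nn=T^i$. Since $M\equiv1\bmod T$, the matrix $X\bmod T$ has entries in $\Fq$. So the Galois group consists of matrices congruent to $1$ modulo $T$ and is a $p$-group. By (B), $M(1)$ has infinite order in $\GL_h(\Fp[T])$, so its order modulo $T^i$ is unbounded. Therefore $\Omega=\bigcup_iK_{T^i}$ is an infinite pro-$p$ extension of $K$.

Fix a prime $\ell\neq p$. As $\log\ell/\log p$ is irrational, for large $J$ the numbers $j\log\ell$ with $0\leq j\leq J$ meet every arc of length $\log\theta$ in $\mathbb R/(\log p)\mathbb Z$. Taking $J$ large enough, we can also apply (B) to a root of unity $\zeta$ of order $\ell^J$. Let $\nn$ be the minimal polynomial over $\Fq$ of the resulting element $t$. Then the order of $M(1)$ in $\GL_h(R)$ is divisible by $\ell^J$, so $\Gal(K_\nn/K)$ has a cyclic subgroup of order $\ell^J$. This gives fields $F_j\in\mathcal F$ with $[F_j:K]=\ell^j[F_0:K]$ for $0\leq j\leq J$. Each $F_j\Omega/F_j$ is an infinite pro-$p$ Galois extension, so it has subextensions of every degree $p^i$, and these belong to $\mathcal F$. The degrees $p^i\ell^j[F_0:K]$ meet every interval $[a,\theta a]$ with $a$ large.
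\end{proof}

Next we bound the different at $\infty$. We show that a solution of \eqref{eq:lang} can be continued analytically over a disc around $x$. This way of measuring ramification is due to Fontaine \cite{Fon} and to Abbes and Saito \cite{AS}.

\begin{lemma}\label{lem:diff}
Assume {\rm (A)}. For every $F\in\mathcal F$ and every place $P$ of $F$ above $\infty$ we have
$$d(P|\infty)+1\leq(2+\eta)\,e(P|\infty).$$
\end{lemma}

\begin{proof}
If $Q|P$ is a place of a larger field, then
$$d(Q|\infty)+1=e(Q|P)\,d(P|\infty)+d(Q|P)+1\geq e(Q|P)\bigl(d(P|\infty)+1\bigr).$$
So we may assume that $F=K_\nn$. Write $e=e(P|\infty)$ and $d=d(P|\infty)$, and suppose that $d+1>(2+\eta)e$. Then the inertia group $I$ of $P$ is nontrivial.

Let $\widehat F=\kappa((\pi))$ be the completion of $F$ at $P$, with residue field $\kappa$ and absolute value $|\cdot|$. Put $z=1/x$ and write $z=\varphi(\pi)$, where $\varphi\in\kappa[[S]]$ has order $e$. By the Weierstrass preparation theorem and Hilbert's different formula,
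\begin{equation}\label{eq:weier}
\varphi(S)-z=\varepsilon(S)\prod_{\tau\in I}(S-\tau\pi),\qquad\prod_{1\neq\tau\in I}|\pi-\tau\pi|=|\pi|^d,
\end{equation}
where $\varepsilon$ is a unit of $\kappa[[z]][[S]]$. Choose $1\neq\sigma\in I$ with $|\sigma\pi-\pi|$ minimal.

Let $\mathcal T$ be the ring of power series $\sum c_iY^i$ over $\widehat F$ with $c_i\to0$. It is an integral domain, and it is complete for the multiplicative norm $\max|c_i|$. Substituting
$$\pi'=\pi+(\sigma\pi-\pi)Y$$
for $\pi$ defines a $\kappa$-algebra homomorphism $\iota:\kappa[[\pi]]\to\mathcal T$. We have $|\pi'-\pi|\leq|\pi|$, and $|\pi'-\tau\pi|\leq|\pi-\tau\pi|$ for $\tau\neq1$ by the choice of $\sigma$. So \eqref{eq:weier} gives
$$|\iota(z)-z|\leq|\pi|^{d+1}<|z|^{2+\eta}.$$
Hence $\iota(z)$ is a unit of $\mathcal T$, the map $\iota$ extends to $\widehat F$, and $x'=\iota(x)$ satisfies $|x-x'|<|x|^{-\eta}$. Setting $Y=0$ turns $\iota$ into the identity, and setting $Y=1$ turns it into $\sigma$. In both cases $x'$ becomes $x$.

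We give matrices over $\mathcal T\otimes R$ the maximum norm with respect to an $\Fq$-basis of $R$; this norm is submultiplicative. The matrices $H_k=W_k(x)W_k(x')^{-1}$ satisfy $H_0=1$ and
$$H_{k+1}=\exp\Bigl(T(x-x')^{p^k}\,W_k(x)A_kW_k(x)^{-1}\Bigr)H_k.$$
By (A), the argument of the exponential has norm at most $(|x-x'|\,|x|^\eta)^{p^k}$, which is less than $1$ and tends to $0$. So $H_k$ converges to a matrix $H$. From \eqref{eq:period} we get $H=M(x)H^{(q)}M(x')^{-1}$. Therefore
$$(XH)^{(q)}=XH\,M(x'),\qquad\iota(X)^{(q)}=\iota(X)\,M(x'),$$
and $C=XH\,\iota(X)^{-1}$ satisfies $C^{(q)}=C$. Since $\mathcal T$ is an integral domain, $C$ has entries in $R$ and in particular does not depend on $Y$. At $Y=0$ and at $Y=1$ the matrix $H$ becomes $1$. The first value gives $C=1$, and the second gives $C=X\sigma(X)^{-1}$. Hence $\sigma=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:wild}
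If {\rm (A)} and {\rm (B)} hold, then $\sd(q)\geq(1-\eta)/2$.
\end{theorem}

\begin{proof}
Let $B=\{0\}$ and $\omega=\dx/x$. In every $F\in\mathcal F$ this differential has simple poles with residue $1$ above $0$, and it has order $0$ at all other places not above $\infty$. The Hurwitz genus formula and Lemma \ref{lem:diff} give
$$2g(F)-2+\deg Z(\omega)\leq-2[F:K]+\sum_{P|\infty}\bigl(d(P|\infty)+1\bigr)\deg P\leq\eta\,[F:K].$$
By Lemma \ref{lem:dense} we can apply Corollary \ref{cor:crit} with $\lambda=\eta$ and any $\theta>1$.
\end{proof}

It remains to choose the matrices. Let $E_{i,j}$ denote the matrix units. Our first choice gives the constant of \cite{BBGS1,BBGS2}.

\begin{lemma}\label{lem:first}
Let $h=r$, $m=\lfloor r/2\rfloor$ and $A_i=E_{i,i+m}$, with indices modulo $r$. Then {\rm (A)} and {\rm (B)} hold with $\eta=2\beta_q$.
\end{lemma}

\begin{proof}
Let $\mathbf e_i$ be the standard column vectors. Then $W_kA_kW_k^{-1}$ is the product of the column $W_k\mathbf e_k$ and the row $\mathbf e_{k+m}^\top W_k^{-1}$. The column is a sum of terms
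$$T^jx^{p^{i_1}+\dots+p^{i_j}}A_{i_j}\cdots A_{i_1}\mathbf e_k,\qquad k=i_0>i_1>\dots>i_j\geq0.$$
Such a term vanishes unless all gaps $i_{l-1}-i_l$ are congruent to $m$ modulo $r$, and then they are at least $m$. So the column has degree at most $p^k/(p^m-1)$. In the row the corresponding products are $\mathbf e_{k+m}^\top A_{i_1}\cdots A_{i_j}$, and all gaps must be congruent to $-m$. So the row has degree at most $p^k/(p^{r-m}-1)$. This proves (A).

For (B) let $\mu\in\Fbar^\times$ and set $T=t=\mu^m-\mu^{m-r}$. Apply $u_{r-1}(1),\dots,u_0(1)$ in turn to the vector $(\mu^{-i})_{0\leq i<r}$. We claim that $u_i(1)$ multiplies coordinate $i$ by $\mu^r$. It adds to this coordinate $t$ times the current value of coordinate $i+m$ modulo $r$. That value is $\mu^{r-i-m}$: by induction if $i+m<r$, and because it is still unchanged if $i+m\geq r$. The claim follows from $1+t\mu^{r-m}=\mu^r$. Hence $\mu^r$ is an eigenvalue.
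\end{proof}

Our second choice uses the standard generators of the affine Lie algebra of type $A_2^{(2)}$.

\begin{lemma}\label{lem:second}
Let $p$ be odd, $r=2m+1$ and $h=3$. Let $A_0=E_{3,1}$, $A_m=E_{1,2}+E_{2,3}$, and $A_i=0$ for the other $i<r$. Then {\rm (A)} and {\rm (B)} hold with $\eta=2\gamma_q$.
\end{lemma}

\begin{proof}
Put $s=p^m$, so that $q=ps^2$. By \eqref{eq:gamma},
\begin{equation}\label{eq:max}
2(q-1)\gamma_q=\max\{4s+2,\ ps+3+1/s+1/q\}.
\end{equation}
The matrix $M(x)=u_0(x)u_m(x^s)$ and its inverse have degree at most $2s+1$. Hence conjugation by $W_{jr}=M(x)M(x^q)\cdots M(x^{q^{j-1}})$ raises degrees by at most $(4s+2)(q^j-1)/(q-1)$. This proves (A) for $k=jr$.

The only other case with $A_k\neq0$ is $k=jr+m$. Here $p^k=sq^j$ and $W_k=W_{jr}\,u_0(x^{q^j})$. We have
$$u_0(z)A_mu_0(z)^{-1}=A_m+Tz(E_{3,2}-E_{2,1}).$$
This matrix is linear in $z$, and its $(3,1)$ entry is zero. The matrices $u_m(z')^{\pm1}$ are upper triangular, and their $(a,b)$ entries have degree $b-a$ in $z'$. So conjugating a matrix with zero $(3,1)$ entry by $u_m(z')$ raises the degree in $z'$ by at most $3$ instead of $4$. For $j\geq1$ the last factor of $W_{jr}$ is $u_m(x^{sq^{j-1}})$, and we save $sq^{j-1}$ in the general estimate. Thus
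$$\deg(W_kA_kW_k^{-1})\leq q^j+\frac{(4s+2)q^j}{q-1}-sq^{j-1}=\frac{ps+3+1/s+1/q}{q-1}\,p^k.$$
For $j=0$ the degree is $1$, and the same bound holds. This proves (A).

Finally,
$$M(1)=\begin{pmatrix}1&T&T^2/2\\0&1&T\\T&T^2&1+T^3/2\end{pmatrix},\qquad\det(\zeta-M(1))=(\zeta-1)^3-\tfrac12T^3\zeta(\zeta+1).$$
For $\zeta\neq0,-1$ the right hand side has a root $T=t$, which proves (B).
\end{proof}

\section{Towers over prime fields}\label{sec4}

In this section $q=p$ is an odd prime and $\chi$ is the quadratic character of $\Fp$. The first lemma controls residues. Its proof was suggested by the linear algebra proof of Gallai's theorem on induced subgraphs with even degrees \cite[Problem 5.17]{Lov}.

\begin{lemma}\label{lem:signs}
Let $S\subseteq\Fp$ have $s\geq2$ elements, where $s^4\leq p$, and let a sign $\epsilon_b=\pm1$ be given for each $b\in S$. Then there are $c\in\Fp\setminus S$ and $B\subseteq S$ such that $\bigl||B|-s/2\bigr|\leq\sqrt s$ and
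$$\chi\Bigl((b-c)\prod_{b'\in B\setminus\{b\}}(b-b')\Bigr)=\epsilon_b\qquad\text{for all }b\in B.$$
\end{lemma}

\begin{proof}
Write $\chi(a)=(-1)^{\psi(a)}$ for $a\neq0$ and $\epsilon_b=(-1)^{\alpha_b}$, with exponents in $\mathbb F_2$. Let $\Lambda$ be an $S\times S$ matrix over $\mathbb F_2$ with $\Lambda_{bb'}=\psi(b-b')$ for $b\neq b'$. We choose the diagonal entries one after the other so that all leading principal minors are $1$. Then $\Lambda$ is invertible. For $c\notin S$ let $\xi=\xi(c)\in\mathbb F_2^S$ be the solution of
$$(\Lambda\xi)_b=\Lambda_{bb}+\alpha_b+\psi(b-c)\qquad(b\in S),$$
and let $B(c)=\{b\mid\xi_b=1\}$. For $b\in B(c)$ the term $\Lambda_{bb}$ cancels, and what remains is the required identity.

Let $b\neq b'$. The rows $b$ and $b'$ of $\Lambda^{-1}$ are different, so
$$(-1)^{\xi_b+\xi_{b'}}=\pm\chi\Bigl(\prod_{a\in S'}(a-c)\Bigr),$$
where the sign and the nonempty set $S'\subseteq S$ do not depend on $c$. By Weil's bound \cite[Theorem 5.41]{LN}, the sum of this expression over $c\notin S$ has absolute value at most $(s-1)\sqrt p+s\leq s\sqrt p$. Hence the average over $c\notin S$ of
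$$\bigl(s-2|B(c)|\bigr)^2=\sum_{b,b'\in S}(-1)^{\xi_b+\xi_{b'}}$$
is at most $s+s^3\sqrt p/(p-s)\leq4s$. So $B=B(c)$ has the required size for some $c$.
\end{proof}

The second lemma controls parities. For an integer $\nu$ with $10\leq\nu<p/2$ define $f,U,V\in\Fp[x]$ by
$$\prod_{i=1}^\nu(i+\sqrt{-x})=U+V\sqrt{-x},\qquad f=\prod_{i=1}^\nu(x+i^2)=U^2+xV^2.$$
The polynomial $f$ is squarefree and $f(0)\neq0$. In particular $V\neq0$. Put
$$y=\sqrt f,\qquad u=y(y+U).$$
We call $b\in\Fp$ \emph{regular} if $b$ and $f(b)$ are nonzero squares and $V(b)\neq0$. A regular $b$ splits in $K(y)$.

\begin{lemma}\label{lem:even}
The differential $u\,\dx$ has even order at all places of $K(y)$ not above $0$ or $\infty$. If $b$ is regular, then the values of $u$ at the two places above $b$ are nonzero and have the same quadratic character.
\end{lemma}

\begin{proof}
Let $P$ be a place not above $0$ or $\infty$. Both $y$ and $\dx$ have order $1$ at $P$ if $P$ lies above a zero of $f$, and order $0$ otherwise. We have $(y+U)(y-U)=xV^2$. If both factors vanished at $P$, then so would $U$ and $V$, and $f$ would not be squarefree. Hence $v_P(y+U)$ is $0$ or $2v_P(V)$, which proves the first assertion. The norm of $u$ to $K$ is $y^2(y+U)(y-U)=xfV^2$. Its value at a regular $b$ is a nonzero square, which proves the second.
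\end{proof}

A pro-$2$ tower only gives degrees which are powers of $2$. To fill the gaps we use an elliptic curve. For $J\geq1$ put
$$m_J=\prod_{j=1}^J(2^j+1)<4\cdot2^{J(J+1)/2}.$$

\begin{lemma}\label{lem:elliptic}
Let $m=m_J$ and $p\geq(12m\nu)^2$. There is a Galois extension $E/K$ with the following properties:
\begin{enumerate}
\item It is ramified only at $\infty$ and at the zeros of a cubic polynomial $w$, with ramification index $2$.
\item For every $m'\mid m$ there is a field $E'$ with $K(y)\subseteq E'\subseteq E(y)$ and $[E':K]=4m'$.
\item At least $p/(16m)$ regular elements $b\in\Fp$ split completely in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Deuring's theorem \cite{Deu}, every integer within $2\sqrt p$ of $p+1$ is the number of rational points of an elliptic curve over $\Fp$. So there is an elliptic curve $\mathcal E$ with a subgroup $H\subseteq\mathcal E(\Fp)$ of order $m$. Write the function field of $\mathcal E/H$ as $K(\sqrt w)$ with $w$ cubic, and let $E$ be the function field of $\mathcal E$. Then $E/K$ is Galois with group $H\rtimes\{\pm1\}$ and $E/K(\sqrt w)$ is unramified. This proves (1).

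Since $m$ is odd, $\Fbar(x,\sqrt w)$ is the only quadratic extension of $\Fbar(x)$ in $E\Fbar$. The polynomials $x$, $f$ and $xf$ are squarefree of degree different from $0$ and $3$. Hence $E_1=E(y,\sqrt x)$ is a Galois extension of $K$ of degree $8m$ with full constant field $\Fp$. Adjoining $y$ to the fixed fields of the subgroups of $H$ gives (2).

By Abhyankar's lemma all ramification indices of $E_1/K$ are at most $2$. The ramified places of $K$ have total degree at most $\nu+5$, so $2g(E_1)\leq4m(\nu+1)+2\leq5m\nu$. At most $24m\nu$ rational places of $E_1$ lie above $\infty$ or above a zero of $xfwV$. By the Hasse--Weil bound, the number of other rational places is at least
$$p-5m\nu\sqrt p-24m\nu\geq p/2.$$
Each of them lies above a regular $b$ which splits completely in $E_1$. This proves (3).
\end{proof}

We now recall what we need about pro-$2$ groups. Let $\Phi$ be the free pro-$2$ group on $\tau_1,\dots,\tau_\nu$. Its Zassenhaus filtration consists of the normal subgroups $\Phi_k=\{g\mid g-1\in\mathcal I^k\}$, where $\mathcal I$ is the augmentation ideal of $\mathbb F_2[[\Phi]]$. Squares and commutators lie in $\Phi_2$.

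\begin{theorem}[Golod--Shafarevich, Vinberg \cite{Vin}; see \cite{HMR}]\label{thm:GS}
Let $\rho_1,\dots,\rho_l\in\Phi$ with $\rho_i\in\Phi_{k_i}$ and $k_i\geq2$. If $1-\nu t+\sum_it^{k_i}\leq0$ for some $t\in(0,1)$, then the quotient of $\Phi$ by the closed normal subgroup generated by $\rho_1,\dots,\rho_l$ is infinite.
\end{theorem}

Let $\Gamma$ be the quotient of $\Phi$ by the relations $\tau_i^2=1$. Let $\Gamma_k$ be the image of $\Phi_k$ in $\Gamma$, and put $c(\nu,k)=\log_2[\Gamma:\Gamma_k]$. The groups $\Phi_j/\Phi_{j+1}$ are elementary abelian. For $j=2$ a basis is given by the $\tau_i^2$ and the commutators $[\tau_i,\tau_l]$ with $i<l$. In general the dimensions $c_j$ satisfy Jennings' formula $\prod_j(1+t^j)^{c_j}=(1-\nu t)^{-1}$ (see \cite[Chapters 11 and 12]{DDMS}). Taking logarithms gives $c_j=\nu^j/j+O_j(\nu^{j/2})$. Therefore
\begin{equation}\label{eq:index}
c(\nu,3)\leq\frac{\nu(\nu+1)}2,\qquad c(\nu,k)\leq\frac{\nu^{k-1}}{k-1}+O_k(\nu^{k-2})\quad(k\geq3).
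\end{equation}

\begin{theorem}\label{thm:tame}
Let $\nu\geq10$, $k\geq3$ and $J\geq1$ be integers, let $N\geq\nu$ be real, and put $\rho=\log_2(32m_JN)$. Suppose that
\begin{enumerate}
\item $1-\nu t+2\nu t^2+Nt^k\leq0$ for some $t\in(0,1)$,
\item $\log_2p\geq\max\{c(\nu,k)+\rho,\ 4\rho\}$.
\end{enumerate}
Then
$$\sd(p)\geq\frac12-\frac{\nu+8}{4(N-3\sqrt N)}-2^{-J}.$$
\end{theorem}

\begin{proof}
Put $m=m_J$. By (2) we have $p\geq(32mN)^4$, so Lemma \ref{lem:elliptic} applies. Let $E$ and $w$ be as in that lemma, and let $S_0$ be the set of regular elements which split completely in $E$. Again by (2),
$$|S_0|\geq p/(16m)\geq2N\,[\Gamma:\Gamma_k].$$

\emph{Step 1: the set $B$.} Let $\widetilde K$ be the maximal pro-$2$ extension of $\Fbar(x)$ which is unramified outside $\infty$ and the zeros $-i^2$ of $f$, and which has ramification index at most $2$ at these zeros. By Grothendieck's theorem \cite[Exp.~XIII, Cor.~2.12]{SGA1}, the maximal pro-$2$ quotient of the fundamental group of the affine line over $\Fbar$ with $\nu$ points removed is free on generators of inertia groups at these points. Hence $\Gal(\widetilde K/\Fbar(x))=\Gamma$, where $\tau_i$ generates an inertia group above $-i^2$. By maximality $\widetilde K/K$ is Galois. Its group $\mathcal G$ is an extension of $\Gal(\Fbar/\Fp)$ by $\Gamma$.

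For each $b\in S_0$ choose a Frobenius element $\phi_b\in\mathcal G$ above $b$. All the $\phi_b$ lie in the same coset of $\Gamma$. Let $s$ be the largest integer with $s/2+\sqrt s\leq N$. Then $s+1\leq2N$. By the pigeonhole principle there is a set $S\subseteq S_0$ with $s$ elements such that
\begin{equation}\label{eq:deep}
\phi_b\phi_{b'}^{-1}\in\Gamma_k\qquad\text{for all }b,b'\in S.
\end{equation}
For $b\in S$ let $\epsilon_b$ be the common quadratic character of the two values of $u$ above $b$. Choose $c$ and $B\subseteq S$ by Lemma \ref{lem:signs}. Since $(s+1)/2+\sqrt{s+1}>N$, we have
\begin{equation}\label{eq:size}
N\geq|B|\geq s/2-\sqrt s\geq N-\tfrac12-2\sqrt{2N}\geq N-3\sqrt N>0.
\end{equation}

\emph{Step 2: the tower.} Fix $b_0\in B$ and put $\phi=\phi_{b_0}$. Then $\mathcal G=\Gamma\rtimes\overline{\langle\phi\rangle}$. Let $\Delta$ be the closed normal subgroup of $\Gamma$ generated by
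$$\tau_i^{-1}\phi\tau_i\phi^{-1}\quad(1\leq i\leq\nu),\qquad\phi_b\phi^{-1}\quad(b\in B).$$
The place $-i^2$ is rational, so $\phi\tau_i\phi^{-1}$ again generates an inertia group above it. This group has order $2$, so $\phi\tau_i\phi^{-1}$ is conjugate to $\tau_i$ in $\Gamma$. Thus the elements of the first kind are commutators in $\Gamma$. Together with \eqref{eq:deep} this shows that $\Gamma/\Delta$ is a quotient of $\Phi$ by $2\nu$ relations in $\Phi_2$ and at most $N$ relations in $\Phi_k$. By (1) and Theorem \ref{thm:GS} it is infinite.

Conjugation by $\phi$ does not change the elements of $\Gamma$ modulo $\Delta$. So the projection $\Gamma\to\Gamma/\Delta$ extends to a homomorphism on $\mathcal G$ which is trivial on $\phi$. Its kernel is the closed normal subgroup generated by the $\phi_b$ with $b\in B$. The fixed field $\Omega$ of this kernel is an infinite pro-$2$ Galois extension of $K$ in which all $b\in B$ split completely. It contains $y$, because every $b\in B$ splits in $K(y)$.

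Let $\mathcal F$ be the family of all finite extensions of $K(y)$ contained in $E\Omega$. It has property (1) of Corollary \ref{cor:crit}.

\emph{Step 3: the differential.} Put
$$\omega=\frac{(x-c)\,u\,\dx}{\prod_{b\in B}(x-b)}.$$
Let $F\in\mathcal F$ and let $P$ be a place of $F$ above $b\in B$. Then $\omega$ has a simple pole at $P$ with residue $(b-c)u(P)/\prod_{b'\neq b}(b-b')$. By the choice of $B$ and $c$, the quadratic character of this residue is $\epsilon_b^2=1$. So $\omega$ is adapted to the sum of the places above $B$.

Let $\Sigma$ be the set of places of $K$ consisting of $0$, $c$, $\infty$ and the zeros of $w$. Its total degree is at most $6$. The extension $F/K$ is tame, and $F/K(y)$ is unramified away from $\Sigma$. By Lemma \ref{lem:even}, $Z(\omega)$ is supported above $\Sigma$. Consider the divisor ${\rm Diff}(F/K)+Z(\omega)$. Its coefficient at a place above $\Sigma$ is at most the ramification index, so its part above $\Sigma$ has degree at most $6[F:K]$. The rest lies above the zeros of $f$ and has degree at most $\nu[F:K]/2$. Hence
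$$2g(F)-2+\deg Z(\omega)\leq(-2+6+\nu/2)\,[F:K].$$
This is property (2) with $\lambda=(\nu+8)/2$.

\emph{Step 4: the degrees.} For each field $E'$ of Lemma \ref{lem:elliptic}, the extension $E'\Omega/E'$ is an infinite pro-$2$ Galois extension. So $\mathcal F$ contains fields of all degrees $4\cdot2^im'$ with $i\geq0$ and $m'\mid m$.

Given a large real number $a$, write $a=2^lz_0$ with $l\in\mathbb Z$ and $1\leq z_0<2$. For $j=1,\dots,J$ put $z_j=z_{j-1}/(1+2^{-j})$ if this number is at least $1$, and $z_j=z_{j-1}$ otherwise. Since $1+2^{1-j}<(1+2^{-j})^2$, induction gives $1\leq z_j<1+2^{-j}$. The number $a/z_J$ has the form $4\cdot2^im'$ as above, and it lies between $a/(1+2^{-J})$ and $a$. So $\mathcal F$ has property (3) with $\theta=1+2^{-J}$.

If $\lambda\leq|B|$, Corollary \ref{cor:crit} now gives $\sd(p)\geq1/2-\lambda/(2|B|)-2^{-J}$. If $\lambda>|B|$, this inequality is trivial. The theorem follows from \eqref{eq:size}.
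\end{proof}

\section{Asymptotically good self-dual codes}\label{sec5}

We now compare our bounds with the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:GV}
Let $0<\epsilon<1/2$. If $\epsilon\log_2q+4\epsilon^2+1/(q-1)<1$, then $1/2-\epsilon>\gv(q)$.
\end{lemma}

\begin{proof}
We use the elementary inequalities $H_2(\delta)\geq4\delta(1-\delta)$ and $\log_2(q-1)\geq\log_2q-2/(q-1)$. They give
$$H_q(\tfrac12-\epsilon)\log_2q\geq(\tfrac12-\epsilon)\log_2q-\frac1{q-1}+1-4\epsilon^2>\tfrac12\log_2q.$$
The claim follows because $H_q$ is increasing on $[0,1/2]$.
\end{proof}

The next two theorems together prove Theorem \ref{thm:main}.

\begin{theorem}\label{thm:nonprime}
Let $q=p^r$ with $r>1$. Then $\sd(q)\geq1/2-\gamma_q$. We have $\gamma_q<\beta_q$ if $p$ and $r$ are odd, and $1/2-\gamma_q>\gv(q)$ if $q\geq64$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:wild} and Lemmas \ref{lem:first} and \ref{lem:second}. For $r=2m+1$ put $s=p^m$. Then
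$$2(q-1)\beta_q=\frac{q-1}{s-1}+\frac{q-1}{ps-1}>ps+p+s.$$
For odd $p$ this exceeds both terms in \eqref{eq:max}, which proves the second assertion.

For the third we apply Lemma \ref{lem:GV} with $\epsilon=\gamma_q$. If $q\geq64$ is a square, then $\gamma_q=1/(\sqrt q-1)$. The expression in the lemma decreases with $q$, and at $q=64$ it equals $6/7+4/49+1/63<1$. If $r$ is odd, it suffices to show that $\gamma_q\leq0.12$ and $\gamma_q\log_2q\leq0.8$. For $s\geq16$ this follows from $\gamma_q\leq1/(s-1)$ and $q\leq s^3$. The remaining $q\geq64$ are covered by the following table of upper bounds.
$$\begin{array}{c|cccccc}
q&125&128&243&343&1331&2197\\\hline
\gamma_q&0.114&0.105&0.079&0.077&0.047&0.040\\
\gamma_q\log_2q&0.80&0.74&0.63&0.65&0.49&0.45
\end{array}$$
This completes the proof.
\end{proof}

\begin{theorem}\label{thm:prime}
For every prime $p\geq10^{4000}$ we have
$$\sd(p)\geq\frac12-\frac{0.992}{\log_2p}>\gv(p).$$
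Moreover \eqref{eq:prime} holds as $p\to\infty$.
\end{theorem}

\begin{proof}
Put $L=\log_2p$, so that $L>13287$. We apply Theorem \ref{thm:tame} with $k=3$ and $J=\lceil\log_2L\rceil+10$. Let $\nu$ be the largest integer with $\nu(\nu+1)/2\leq0.97L$. Then $\nu\geq160$. Put
$$N=\tfrac4{27}\,\nu^2(\nu-9).$$
Condition (1) holds with equality at $t=3/(2\nu)$. From $N\leq(2L)^{3/2}$ and $J\leq\log_2L+11$ we get
$$\rho\leq7+\tfrac12J(J+1)+\tfrac32(1+\log_2L)\leq\tfrac12(\log_2L+13)^2\leq0.03L.$$
So condition (2) follows from \eqref{eq:index}. Since $0.97L<(\nu+1)(\nu+2)/2$, we have
$$\frac{4(N-3\sqrt N)}{(\nu+8)L}>0.97\cdot\frac{32}{27}\cdot\frac{\nu^2(\nu-9)}{(\nu+1)(\nu+2)(\nu+8)}\Bigl(1-\frac3{\sqrt N}\Bigr).$$
The right hand side increases with $\nu$, and at $\nu=160$ it equals $1.0101\ldots$. Hence
$$\frac12-\sd(p)\leq\Bigl(\frac1{1.01}+2^{-10}\Bigr)\frac1L<\frac{0.992}L.$$
Lemma \ref{lem:GV} applies with $\epsilon=0.992/L$ and gives the first assertion.

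For the second, fix $k\geq3$ and $0<\epsilon<1$, and let $p\to\infty$. Take
$$J=\lceil2\log_2L\rceil,\qquad\nu=\bigl\lfloor\bigl((1-\epsilon)(k-1)L\bigr)^{1/(k-1)}\bigr\rfloor,\qquad t=\frac k{(k-1)\nu},$$
and define $N$ by equality in condition (1). Then
$$N=(1+o(1))\Bigl(1-\frac1k\Bigr)^k\frac{\nu^k}{k-1}.$$
We have $\rho=O(\log^2L)$, and $c(\nu,k)\leq(1-\epsilon+o(1))L$ by \eqref{eq:index}. So condition (2) holds for large $p$, and Theorem \ref{thm:tame} gives
$$\limsup_{p\to\infty}\Bigl(\frac12-\sd(p)\Bigr)\log_2p\leq\frac1{4(1-\epsilon)(1-1/k)^k}.$$
Letting $\epsilon\to0$ and $k\to\infty$ we obtain \eqref{eq:prime}.
\end{proof}

\begin{remark}\label{rem:open}
One would like to know whether $\sd(q)>\gv(q)$ for every $q$. We have not decided this for $q\leq49$ or for the primes $53\leq q<10^{4000}$. By the Drinfeld--Vladut bound \cite[Theorem 7.1.3]{Sti}, Corollary \ref{cor:crit} can never give more than $1/2-1/(\sqrt q-1)$. A direct calculation shows that this is less than $\gv(q)$ for all $q\leq49$; for $q=49$ the two numbers are $1/3$ and $0.3375\ldots$. So Theorem \ref{thm:main} covers every nonprime field for which the designed distance of these codes can exceed the Gilbert--Varshamov bound. The constant $10^{4000}$ has not been optimized.
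\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002), 879--920.

\bibitem{BBGS1} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Galois towers over non-prime finite fields}, Acta Arith. 164 (2014), 163--179.

\bibitem{BBGS2} A. Bassa, P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015), 1--29.

\bibitem{BS} A. Bassa and H. Stichtenoth, \emph{Self-dual codes better than the Gilbert--Varshamov bound}, Des. Codes Cryptogr. 87 (2019), 173--182; arXiv:1709.07221.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{Deu} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Univ. Hamburg 14 (1941), 197--272.

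\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{EHK} N. D. Elkies, E. W. Howe, A. Kresch, B. Poonen, J. L. Wetherell and M. E. Zieve, \emph{Curves of every genus with many points, II: Asymptotically good families}, Duke Math. J. 122 (2004), 399--422.

\bibitem{Fon} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbb Z$}, Invent. Math. 81 (1985), 515--538.

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'e. 45 (2021), 321--345; arXiv:1901.04354.

\bibitem{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

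\bibitem{Lov} L. Lov\'asz, \emph{Combinatorial problems and exercises}, 2nd ed., North-Holland, 1993.

\bibitem{MWST} F. J. MacWilliams, N. J. A. Sloane and J. G. Thompson, \emph{Good self dual codes exist}, Discrete Math. 3 (1972), 153--162.

\bibitem{PP} V. Pless and J. N. Pierce, \emph{Self-dual codes over $GF(q)$ satisfy a modified Varshamov--Gilbert bound}, Information and Control 23 (1973), 35--40.

\bibitem{Sch} W. Scharlau, \emph{Selbstduale Goppa-Codes}, Math. Nachr. 143 (1989), 119--122.

\bibitem{Serre} J.-P. Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. 296 (1983), 397--402.

\bibitem{self} H. Stichtenoth, \emph{Self-dual Goppa codes}, J. Pure Appl. Algebra 55 (1988), 199--211.

\bibitem{trans} H. Stichtenoth, \emph{Transitive and self-dual codes attaining the Tsfasman--Vl\u{a}du\c{t}--Zink bound}, IEEE Trans. Inform. Theory 52 (2006), 2218--2224.

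\bibitem{Sti} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Math. 254, Springer, 2009.

\bibitem{Vin} E. B. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209--214.

\end{thebibliography}

\end{document}
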